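\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\renewcommand{\subset}{\subseteq}
\newcommand\N{\mathbb{N}}
\newcommand{\set}[2]{\left\{ #1 :\, #2 \right\}}

\title[A short proof of the generic dichotomy for $E_0^\mathbb{N}$]{A short proof of the generic dichotomy for homomorphisms for $E_0^\mathbb{N}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Shani: if $E_0^\N$ is not Borel reducible to an analytic equivalence relation $E$, then every Borel homomorphism from $E_0^\N$ to $E$ factors, generically, through a projection to finitely many coordinates. The reduction and the factor map are both given by explicit formulas. We also recover the corollary that $E_0^\N$ is prime.
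\end{abstract}
\maketitle

\section{Introduction}

Suppose that $E$ and $F$ are equivalence relations whose domains are Polish spaces $X$ and $Y$. A function $f\colon X\to Y$ is a \textbf{homomorphism} from $E$ to $F$ when
\begin{equation*}
x\mathrel{E}y\implies f(x)\mathrel{F}f(y)
\end{equation*}
for all $x,y\in X$, and a \textbf{reduction} when the converse implication holds as well. The notation $f\colon E\to_B F$ indicates a Borel homomorphism. If a Borel reduction exists, then $E$ is \textbf{Borel reducible} to $F$, in symbols ${E}\leq_B{F}$.

Two sequences in $2^\N$ are $E_0$-related if they differ in finitely many places. The relations $E_0^k$ on $(2^\N)^k$ and $E_0^\N$ on $(2^\N)^\N$ hold when $E_0$ holds in every coordinate. The projection $\pi_k\colon(2^\N)^\N\to(2^\N)^k$ to the first $k$ coordinates is a homomorphism from $E_0^\N$ to $E_0^k$. Our purpose is to give a simple proof of the following result.

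\begin{thm}[Shani~{\cite[Theorem~1.1]{Sha24}}]\label{thm: main}
For every analytic equivalence relation $E$, at least one of the following holds.
\begin{itemize}
\item ${E_0^\N}\leq_B{E}$.
\item For every $f\colon E_0^\N\to_B E$ there are $k\in\N$ and $h\colon E_0^k\to_B E$ such that
\begin{equation*}
h(\pi_k(x))\mathrel{E}f(x)\quad\text{for comeager many }x\in(2^\N)^\N.
\end{equation*}
\end{itemize}
\end{thm}

In \cite{Sha24} the map $h$ is defined on a comeager set. Here it is defined everywhere.

We split into the same two cases as Shani does (compare Section~\ref{subsec: reformulation} with \cite[Lemma~3.3]{Sha24}). The difference lies in the main step, the construction of the reduction. In \cite{Sha24} one prepares a triply indexed family of dense open sets, builds maps $(2^n)^\N\to2^\N$ for all $n$ by a simultaneous recursion, and passes from finite to infinite products using a lemma on Vaught transforms. None of this is needed below. We collect all the requirements in one comeager set of pairs, and apply to it, once, the classical description of comeager sets by finite blocks (Lemma~\ref{lemma: blocks}). Each bit of the input then chooses between two fixed patterns on a block of its own. The other case also becomes easier: $h$ is $f$ with all but $k$ of its arguments held fixed, so no Borel selection is involved.

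Coding a bit by a finite block is an old device, familiar from the theorem of Jalali-Naini and Talagrand on filters with the Baire property (see \cite{Tal80}). Building a reduction by avoiding meager relations is the method of Mycielski's theorem \cite[Theorem~19.1]{Kec95}; a version for $E_1$ is \cite[Proposition~2.13]{CLM14}. Recursive constructions of embeddings of $E_0^\N$ appear in the work on the $E_0^\N$ dichotomy by Hjorth and Kechris~\cite{HK01} and by Miller~\cite{Mil22}. We do not use these results. The only ones we quote are the following textbook facts.

\begin{fact}[{\cite[14.4, 21.6, 8.47, 8.41]{Kec95}}]\label{fact: standard}\leavevmode
\begin{enumerate}
\item[(a)] In Polish spaces, the preimage of an analytic set under a Borel map is analytic, and so has the Baire property.
\item[(b)] (Zero-one law.) Let $A$ be a nonempty finite set and $I$ a countable set. If a subset of $A^I$ has the Baire property and is invariant under changing finitely many coordinates, then it is meager or comeager.
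\item[(c)] (Kuratowski--Ulam.) If $X$ is Polish and $R\subset X\times X$ is comeager, then $\set{x}{(x,y)\in R}$ is comeager for comeager many $y$.
\end{enumerate}
\end{fact}

\subsection{Primeness}

\begin{defn}[Clemens~\cite{Cle20}]
An equivalence relation $F$ is \textbf{prime to} $E$ if for each $f\colon F\to_B E$ there is an $E$-class $D$ with ${F}\leq_B{F\restriction f^{-1}(D)}$. It is \textbf{prime} if it is prime to every Borel equivalence relation to which it is not Borel reducible.
\end{defn}

Shani used Theorem~\ref{thm: main} to answer Clemens' question of whether $E_0^\N$ is prime. The additional ingredient, Lemma~\ref{lemma: comeager} below, also follows quickly from Lemma~\ref{lemma: blocks}.

\begin{thm}[Shani~{\cite[Theorem~1.4]{Sha24}}]\label{thm: prime}
If $E$ is an analytic equivalence relation and ${E_0^\N}\not\leq_B{E}$, then $E_0^\N$ is prime to $E$. Hence $E_0^\N$ is prime.
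\end{thm}
\begin{proof}
Given $f\colon E_0^\N\to_B E$, take $k$ and $h$ from Theorem~\ref{thm: main}, and let $C$ be the comeager set on which $h(\pi_k(x))\mathrel{E}f(x)$. By Lemma~\ref{lemma: comeager} there is a continuous reduction $e$ of $E_0^\N$ to $E_0^\N\restriction C$ such that $\pi_k\circ e$ has a constant value $a$. Then $f$ maps the range of $e$ into the $E$-class of $h(a)$.
\end{proof}

\section{Comeager sets and the case of $E_0$}

The next lemma is classical; see \cite{Tal80}, \cite[Theorem~2.2.4]{BJ95} or \cite[Theorem~5.2]{Bla10}. We include its proof, which is the only recursion needed for Theorem~\ref{thm: main}.

\begin{lemma}\label{lemma: blocks}
Let $A$ be a nonempty finite set, $I$ a countably infinite set, and $C\subset A^I$ comeager. There are $w\in A^I$ and a partition of $I$ into nonempty finite sets, called \textbf{blocks}, such that $C$ contains every point which agrees with $w$ on infinitely many blocks.
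\end{lemma}
\begin{proof}
Assume that $I=\N$, and fix dense open sets $U_0\supseteq U_1\supseteq\cdots$ with $\bigcap_iU_i\subset C$. We choose nonempty finite words $w_0,w_1,\dots$ over $A$. Let $n_i$ be the total length of $w_0,\dots,w_{i-1}$. Choose $w_i$ so that, for every $s\in A^{n_i}$, all infinite extensions of $s^\frown w_i$ lie in $U_i$. As $U_i$ is dense open, this is achieved by going through the finitely many $s$ and lengthening the word once for each.

Let $w=w_0{}^\frown w_1{}^\frown\cdots$, with blocks $[n_i,n_{i+1})$. A point which agrees with $w$ on the $i$th block lies in $U_i$. If this happens for infinitely many $i$, then the point lies in every $U_i$, and so in $C$.
\end{proof}

\begin{remark}
The model for our construction is the following proof of the well known fact that $E_0$ reduces to any meager equivalence relation $E\supseteq E_0$ on $2^\N$. Apply the lemma to the complement of $E$ in $(2\times2)^\N$, obtaining a pair $(u,v)$ and blocks $B_m$. On $B_m$, let $g(x)$ copy $u$ if $x(m)=0$, and $v$ if $x(m)=1$. Then $g$ preserves $E_0$. If $x\not\mathrel{E_0}y$, then one of $(g(x),g(y))$ and $(g(y),g(x))$ agrees with $(u,v)$ on infinitely many blocks, so $g(x)\not\mathrel{E}g(y)$.
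\end{remark}

\section{The generic dichotomy for $E_0^\N$}

Identify $(2^\N)^\N$ with the space $X=2^{\N\times\N}$ of binary matrices, the $n$th coordinate of $x$ being the \textbf{row} $x(n,\cdot)$. Let $x\ast_k y$ be the matrix which takes its first $k$ rows from $x$ and the rest from $y$:
\begin{equation*}
(x\ast_k y)(n,m)=\begin{cases}x(n,m)&\text{if }n<k,\\ y(n,m)&\text{if }n\geq k.\end{cases}
\end{equation*}
This also makes sense for $x\in(2^\N)^k$.

Fix an analytic equivalence relation $E$ and $f\colon E_0^\N\to_B E$. To prove Theorem~\ref{thm: main} we must either find $k$ and $h$ for this $f$, or reduce $E_0^\N$ to $E$.

\subsection{A reformulation}\label{subsec: reformulation}
For $k\in\N$ let
\begin{equation*}
R_k=\set{(x,y)\in X\times X}{f(x)\mathrel{E}f(x\ast_k y)}.
\end{equation*}
Changing finitely many entries of $x$ and $y$ preserves the $E_0^\N$-classes of $x$ and $x\ast_k y$, and hence membership in $R_k$. By Fact~\ref{fact: standard}(a) and (b), each $R_k$ is meager or comeager in $X\times X=(2\times2)^{\N\times\N}$.

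Suppose that some $R_k$ is comeager. By Fact~\ref{fact: standard}(c), fix $y\in X$ such that $(x,y)\in R_k$ for comeager many $x$, and put
\begin{equation*}
h(a)=f(a\ast_k y),\qquad a\in(2^\N)^k.
\end{equation*}
The map $a\mapsto a\ast_k y$ is a continuous homomorphism from $E_0^k$ to $E_0^\N$, so $h\colon E_0^k\to_B E$. For comeager many $x$ we have $h(\pi_k(x))=f(x\ast_k y)\mathrel{E}f(x)$, and we are done.

Assume from now on that every $R_k$ is meager. We will find a continuous $g\colon X\to X$ such that $f\circ g$ reduces $E_0^\N$ to $E$.

\subsection{The construction}
Apply Lemma~\ref{lemma: blocks} to the complement of $\bigcup_kR_k$. We get $u,v\in X$ and a partition of $\N\times\N$ into finite blocks such that, for all $p,q\in X$ and all $k$,
\begin{equation}\label{eq: match}
(p,q)\text{ agrees with }(u,v)\text{ on infinitely many blocks}\implies f(p)\not\mathrel{E}f(p\ast_k q).
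\end{equation}
List the blocks, in any way and without repetition, as $B_{n,m}$ for $n,m\in\N$. Define a continuous map $g\colon X\to X$ by
\begin{equation*}
g(x)\restriction B_{n,m}=\begin{cases}u\restriction B_{n,m}&\text{if }x(n,m)=0,\\ (u\ast_n v)\restriction B_{n,m}&\text{if }x(n,m)=1.\end{cases}
\end{equation*}
The two patterns on $B_{n,m}$ coincide in the first $n$ rows. So a difference between $g(x)$ and $g(y)$ in the first $k$ rows must lie in a block $B_{n,m}$ with $n<k$ and $x(n,m)\neq y(n,m)$. Since the blocks are finite, for every $k$ we have
\begin{equation}\label{eq: rows}
\pi_k(x)\mathrel{E_0^k}\pi_k(y)\implies\pi_k(g(x))\mathrel{E_0^k}\pi_k(g(y)).
\end{equation}

\subsection{Concluding the proof}
\begin{claim}
The Borel map $f\circ g$ is a reduction of $E_0^\N$ to $E$.
\end{claim}
\begin{proof}
If $x\mathrel{E_0^\N}y$, then $g(x)\mathrel{E_0^\N}g(y)$ by \eqref{eq: rows}, and so $f(g(x))\mathrel{E}f(g(y))$.

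Otherwise, let $k$ be least such that $x$ and $y$ differ infinitely often in row $k$. Exchanging $x$ and $y$ if necessary, there are infinitely many $m$ with $x(k,m)=0$ and $y(k,m)=1$. On each of the corresponding blocks $B_{k,m}$, the matrix $g(x)$ agrees with $u$ and the matrix $g(y)$ agrees with $u\ast_k v$. Hence the pair
\begin{equation*}
(p,q)=\bigl(g(x),\,v\ast_k g(y)\bigr)
\end{equation*}
agrees with $(u,v)$ on these blocks. As $p\ast_k q=g(x)\ast_k g(y)$, \eqref{eq: match} gives
\begin{equation*}
f(g(x))\not\mathrel{E}f\bigl(g(x)\ast_k g(y)\bigr).
\end{equation*}
By \eqref{eq: rows} and the minimality of $k$, the matrix $g(x)\ast_k g(y)$ differs from $g(y)$ in finitely many entries, so $f$ sends the two to the same $E$-class. Therefore $f(g(x))\not\mathrel{E}f(g(y))$.
\end{proof}

This completes the proof of Theorem~\ref{thm: main}.

\subsection{Complexity on comeager sets}
It remains to supply the lemma used for Theorem~\ref{thm: prime} (compare \cite[Section~3.5]{Sha24}).

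\begin{lemma}\label{lemma: comeager}
For every comeager $C\subset X$ and every $k\in\N$ there is a continuous reduction $e$ of $E_0^\N$ to $E_0^\N\restriction C$ such that $\pi_k\circ e$ is constant.
\end{lemma}
\begin{proof}
Take $w\in X$ and blocks for $C$ as in Lemma~\ref{lemma: blocks}. Each row of $\N\times\N$ meets infinitely many blocks. So we may choose, one at a time, positions $i_{n,m}\in\{k+n\}\times\N$ for $n,m\in\N$, no two in the same block. Let $e(x)$ have the value $x(n,m)$ at $i_{n,2m}$ for all $n,m$, and agree with $w$ elsewhere.

Then $e$ is continuous and $\pi_k(e(x))=\pi_k(w)$. Also $e(x)\in C$, since $e(x)$ agrees with $w$ on the blocks containing the positions $i_{n,2m+1}$. Finally, $e(x)$ and $e(y)$ have exactly as many differences in row $k+n$ as $x$ and $y$ have in row $n$, so $e$ is a reduction.
\end{proof}

\begin{thebibliography}{CLM14}

\bibitem[BJ95]{BJ95}
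T.~Bartoszy\'nski and H.~Judah, \emph{Set theory: on the structure of the real line}, A K Peters, Wellesley, MA, 1995.

\bibitem[Bla10]{Bla10}
A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of set theory, Springer, Dordrecht, 2010, 395--489.

\bibitem[Cle20]{Cle20}
J.~D. Clemens, \emph{Relative primeness and Borel partition properties for equivalence relations}, arXiv:2006.00162 (2020).

\bibitem[CLM14]{CLM14}
J.~D. Clemens, D.~Lecomte, and B.~D. Miller, \emph{Essential countability of treeable equivalence relations}, arXiv:1408.3801 (2014).

\bibitem[HK01]{HK01}
G.~Hjorth and A.~S. Kechris, \emph{Recent developments in the theory of Borel reducibility}, Fund. Math. \textbf{170} (2001), 21--52.

\bibitem[Kec95]{Kec95}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol.~156, Springer, New York, 1995.

\bibitem[Mil22]{Mil22}
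B.~D. Miller, \emph{A generalization of the $\mathbb{G}_0$ dichotomy and a strengthening of the $\mathbb{E}_0^\mathbb{N}$ dichotomy}, J. Math. Log. \textbf{22} (2022).

\bibitem[Sha24]{Sha24}
A.~Shani, \emph{Generic dichotomy for homomorphisms for $E_0^\mathbb{N}$}, arXiv:2408.01261 (2024).

\bibitem[Tal80]{Tal80}
M.~Talagrand, \emph{Compacts de fonctions mesurables et filtres non mesurables}, Studia Math. \textbf{67} (1980), 13--43.

\end{thebibliography}

\end{document}
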